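# Chain and splitter theorems for every order of matroid connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a splitter theorem for every $k$. Let $N$ be a $k$-connected minor, with at least $3k-5$ elements, of a matroid $M$ that has at most one tangle of each order up to $k$. Then $M$ can be reduced to $N$ one element at a time while keeping this property, even when the deletions and contractions are prescribed. We also prove, for every $k$, a chain theorem for matroids that are $k$-connected up to separators of bounded size. For this second notion we show that no splitter theorem exists when $k\ge5$. Finally, we obtain an analogue, for every $k$, of Hall and Mayhew's theorem on contracting an element from a cocircuit.

## 1. Introduction

A *chain theorem* removes a bounded number of elements from a matroid while keeping its connectivity. A *splitter theorem* also keeps a given minor. The prototypes are the theorems of Tutte [15] and Seymour [14] for 3-connected matroids. There is no chain theorem for 4-connected matroids [13], so higher connectivity has to be relaxed. We consider two established relaxations.

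For a matroid $M$ on $E$, the *order* of a set $X$, or of the partition $(X,E-X)$, is
$$\lambda(X)=r(X)+r(E-X)-r(M).$$
Throughout, $k\ge3$ and $d=k-2$. A *profile* is a nondecreasing integer sequence $s=(s_0,\dots,s_d)$ with $s_j\ge j$.

**Connectivity by size.** $M$ is *$s$-connected* if, for each $j\le d$, every partition of order at most $j$ has a side with at most $s_j$ elements [1]. The profile $(0,1,\dots,d)$ gives Tutte's $k$-connectivity. The profiles $(0,1,3)$ and $(0,1,4)$ give internal and weak 4-connectivity.

**Connectivity by tangles.** A *tangle of level $\ell$* is a family of sets of order at most $\ell$ such that:

- it contains one side of every partition of order at most $\ell$;
- no three of its members cover $E$;
- it contains no set of the form $E-e$.

This is a tangle of order $\ell+2$ in [1, 4]. We call $M$ *$s$-entangled* if, for each $j\le d$, all tangles of level $s_j$ agree on all partitions of order at most $j$. For $s=(0,1,\dots,d)$ this is Geelen's notion of a *$k$-entangled* matroid [4]. Every $s$-connected matroid is $s$-entangled.

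### Previous results

For 3-connected matroids one can control where the removed element lies. Oxley, Semple and Whittle [12] prescribe the operations by a basis, and Hall and Mayhew [9] contract an element of a given cocircuit.

For $k=4$ there are chain theorems by Geelen and Whittle [5] for sequential 4-connectivity, by Hall [8] for the profile $(0,1,5)$, and by Geelen and Zhou [7] for $(0,1,4)$. For internally 4-connected binary matroids there are chain and splitter theorems by Geelen and Zhou [6] and by Chun, Mayhew and Oxley [2, 3].

Two recent results hold for every $k$. Geelen [4] proved that each element of a $k$-entangled matroid can be either deleted or contracted so that the result is $k$-entangled. The operation cannot be specified, so this does not keep a minor. Li and Chen [10] proved that every tangle of order $k$ survives, with its breadth, in an $s$-connected minor for a universal profile $s$. They do not bound the number of elements removed.

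To my knowledge, for $k\ge5$ no splitter theorem was known for either notion, and no chain theorem was known for connectivity by size.

### New results

Let $N=M/C\backslash D$. A *removal sequence* is the sequence of minors from $M$ to $N$ obtained by going through $C\cup D$ in some order, contracting the elements of $C$ and deleting those of $D$.

**Theorem 1 (splitter theorem).** *Let $N=M/C\backslash D$.*

*(a) If $M$ is $k$-entangled and $N$ is $k$-connected with $|E(N)|\ge3k-5$, then some removal sequence consists of $k$-entangled matroids.*

*(b) More generally, let $N$ be $s$-connected with $|E(N)|>3s_d$. Suppose either that $M$ is $s$-connected, or that $M$ is $s$-entangled and $N$ has a tangle of level $s_d$. Then some removal sequence consists of $s$-entangled matroids.*

There are no exceptional matroids, and the sequence ends at $N$ itself. For $k=3$ the intermediate matroids are 3-connected only up to loops, coloops and series-parallel reductions, so the theorem does not contain Seymour's.

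**Theorem 2 (chain theorem).** *For every $k\ge4$ there is an integer $m$ with the following property. Let $s_0=0$, $s_1=1$, and $s_j\ge s_{j-1}+m$ for $2\le j\le d$. Then every $s$-connected matroid $M$ with more than $4s_d$ elements has an $s$-connected minor $M'$ with*
$$1\le |E(M)|-|E(M')|\le s_d.$$

The profile is preserved exactly, so the theorem can be iterated. The two theorems cannot be combined.

**Theorem 3 (no splitter theorem by size).** *For every $k\ge5$ there are arbitrarily large $k$-connected matroids $N$ with the following property. For all positive integers $q$ and $c$, there are a $k$-connected matroid $M$ with minor $N$ and an integer $n$, with $|E(N)|<n<|E(M)|-c$, such that every minor of $M$ that has an $N$-minor and has between $n$ and $n+c$ elements has a partition of order at most $3$ with both sides larger than $q$.*

With one unit of slack in the profile, we can also handle cocircuits and vertically $k$-connected minors. The latter include the cycle matroids of $k$-connected graphs.

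**Theorem 4.** *Let $M$ be $s$-entangled, where $s_j\ge j+1$ for all $j$.*

*(a) Every cocircuit of $M$ contains an element $x$ such that $M/x$ is $s$-entangled.*

*(b) If $M/C\backslash D$ is vertically $k$-connected, then some removal sequence consists of $s$-entangled matroids.*

Unlike the theorem of [9], part (a) does not keep a specified minor.

## 2. Preliminaries

The function $\lambda$ is symmetric, submodular and invariant under duality. It is therefore also *posimodular*:
$$\lambda(X)+\lambda(Y)\ge\lambda(X-Y)+\lambda(Y-X).$$
For a minor $M'$ we have $\lambda_{M'}(X\cap E(M'))\le\lambda(X)$. We use three classical results, all in [11].

- **Tutte's Linking Theorem.** If $Y\subseteq A\subseteq E$, then $M$ has a minor $M'$ on $E-(A-Y)$ with $\lambda_{M'}(Y)=\min\{\lambda(X):Y\subseteq X\subseteq A\}$.
- **Bixby's Lemma.** If $M$ is 3-connected and $e\in E$, then $\mathrm{si}(M/e)$ or $\mathrm{co}(M\backslash e)$ is 3-connected.
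- **Tutte's Triangle Lemma.** Let $\{e,f,g\}$ be a triangle of a 3-connected matroid $M$ with $|E|\ge4$. If neither $M\backslash e$ nor $M\backslash f$ is 3-connected, then $e$ is in a triad.

**Lemma 2.1.** *If $M'$ is a minor of $M$ and $X\subseteq Y\subseteq E(M')$, then*
$$0\le\lambda(X)-\lambda_{M'}(X)\le\lambda(Y)-\lambda_{M'}(Y).$$

*Proof.* Contracting $e\notin X$ lowers the order of $X$ by one if $e$ is a nonloop in $\mathrm{cl}(X)$, and otherwise leaves it unchanged. This condition is monotone in $X$. Deletion is dual. Sum over the removed elements. ∎

### Uncrossing in different minors

Fix $C\subseteq E$. Write $M\circ v$ for $M/v$ if $v\in C$, and for $M\backslash v$ otherwise. For disjoint $A,B\subseteq E$ put
$$\rho(A,B)=r(A\cup(C-B))+r(B\cup(C-A))-r(M)-|C-(A\cup B)|.$$
Adding a new element to $A$ or $B$ increases $\rho$ by 0 or 1. We use this without comment. Applying submodularity of $r$ to each of the first two terms, and noting that the last term is modular, gives
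$$\rho(A,B)+\rho(P,Q)\ge\rho(A\cap P,B\cup Q)+\rho(A\cup P,B\cap Q).$$
This is the matroid form of the familiar submodular inequality for ranks of submatrices.

Put $\lambda_v(X)=\rho(X,E-X-v)$ and $\lambda_{uv}(X)=\rho(X,E-X-u-v)$. If $v$ is neither a loop nor a coloop, then $\lambda_v=\lambda_{M\circ v}$.

We record the cases of the inequality that we need. Let $A\subseteq E-v$ and $H\subseteq E$. Then $\lambda_v(A)+\lambda(H)$ is at least each of

$$\lambda_v(A\cap H)+\lambda(A\cup H),\qquad \lambda(A-H)+\lambda_v(H-A-v)\qquad\text{if }v\in H;\tag{1}$$

$$\lambda(A\cap H)+\lambda_v(A\cup H),\qquad \lambda_v(A-H)+\lambda(H-A)\qquad\text{if }v\notin H.\tag{2}$$

If $u\in A$ and $P\subseteq E-u$, then $\lambda_v(A)+\lambda_u(P)$ is at least each of

$$\lambda_{uv}(A\cap P)+\lambda(A\cup P),\qquad \lambda_u(A-P-u)+\lambda_v(P-A-v)\qquad\text{if }v\in P;\tag{3}$$

$$\lambda_u(A\cap P)+\lambda_v(A\cup P),\qquad \lambda_{uv}(A-P-u)+\lambda(P-A)\qquad\text{if }v\notin P.\tag{4}$$

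### Light sets

A set is *$\ell$-light* if it has order at most $\ell$ and belongs to every tangle of level $\ell$. Thus $M$ is $s$-entangled if and only if, for each $j\le d$, every partition of order at most $j$ has an $s_j$-light side.

**(L1)** A set of order at most $\ell$ that is covered by two $\ell$-light sets is $\ell$-light.

**(L2)** If $X$ is $\ell$-light and $\lambda(X\cup e)\le\ell$, then $X\cup e$ is $\ell$-light. Hence a set is $\ell$-light if all its subsets have order at most $\ell$. In particular, every set of size at most $\ell$ is $\ell$-light.

**(L3)** If $X$ is $\ell$-light in $M$, then $X\cap E(M')$ is $\ell$-light in every minor $M'$.

Property (L1) follows from the covering axiom. For (L2), note that $\lambda(\{e\})\le\min(1,2\ell)\le\ell$, so $\{e\}$ is $\ell$-light. For (L3), a tangle $\mathcal T'$ of level $\ell$ in $M'$ *induces* the tangle $\{X:\lambda(X)\le\ell,\ X\cap E(M')\in\mathcal T'\}$ in $M$.

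## 3. The splitter theorem

Let $N=M/C\backslash D$ be $s$-connected with $|E(N)|>3s_d$. Put $S=C\cup D$ and $z(X)=|X\cap E(N)|$. Restricting partitions to $N$ gives the following fact.

**(Z)** If $X$ has order at most $j\le d$ in a matroid with minor $N$, and $z(X)\le2s_d$, then $z(X)\le s_j$.

Call $M$ *concentrated* if, for each $j\le d$, every set $X$ with $\lambda(X)\le j$ and $z(X)\le s_j$ is $s_j$-light. Since $N$ is $s$-connected, a concentrated matroid is $s$-entangled.

Each hypothesis of Theorem 1(b) makes $M$ concentrated. If $M$ is $s$-connected, then such a set $X$ has at most $s_j$ elements, and (L2) applies. If $N$ has a tangle of level $s_d$, then this tangle contains $X\cap E(N)$. Its truncation to level $s_j$ induces a tangle of $M$ containing $X$. As $M$ is $s$-entangled, $X$ is $s_j$-light.

In Theorem 1(a), the sets of size at most $d$ form a tangle of level $d$ in $N$. So (a) follows from (b), and (b) follows by induction from the next statement.

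**Proposition 3.1.** *If $M$ is concentrated and $S\ne\emptyset$, then $M\circ v$ is concentrated for some $v\in S$.*

For the rest of this section suppose that the proposition fails. By (L3), $S$ contains no loop or coloop.

For $v\in S$ and $j\le d$, a *$j$-obstruction for $v$* is a set $A\subseteq E-v$ such that $\lambda_v(A)\le j$, $z(A)\le s_j$, and $A$ is not $s_j$-light in $M\circ v$. Every element of $S$ has an obstruction. Concentration, together with (Z), (L1) and (L3), gives two facts.

**(O1)** A $j$-obstruction is not covered by one or two sets $X$ that each satisfy $\lambda(X)\le j$ and $z(X)\le2s_d$.

**(O2)** If a $j$-obstruction for $v$ is partitioned into $X$ and $Y$ with $\lambda(X)\le j$ and $\lambda_v(Y)\le j$, then $Y$ is a $j$-obstruction for $v$.

Call a set $H$ *$j$-tight* if $\lambda(H)\le j+1$, $z(H)\le s_d$, and $H$ contains a $j$-obstruction for some element.

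**Lemma 3.2.** *Let $H$ be $j$-tight and let $P$ be an $i$-obstruction for $w\in S-H$. Then either $\lambda_w(P\cup H)\le\max(i,j)$, or $P-H$ is an $i$-obstruction for $w$.*

*Proof.* Suppose that $\lambda_w(P\cup H)>\max(i,j)$. By (2), $\lambda(P\cap H)\le\min(i,j)$. So $\lambda(H-P)\ge j+1$ by (O1). By (2) again, $\lambda_w(P-H)\le i$. Now apply (O2). ∎

**Lemma 3.3.** *Let $H\subset H'$ be $j$-tight sets with $|H'-H|\ge2$, and suppose that no set strictly between them has order at most $j+1$. Then every $w\in S\cap(H'-H)$ has an obstruction contained in $H'-H$.*

*Proof.* First,
$$\lambda_w(X)\ge j+1\quad\text{whenever }H\subseteq X\subseteq H'-w.\tag{5}$$
Otherwise $X$ and $X\cup w$ both have order at most $j+1$, and one of them lies strictly between $H$ and $H'$.

Let $P$ be an $i$-obstruction for $w$, and put $t=\max(i,j)$. By (O1), $\lambda(P\cup H')\ge t+1$. If $\lambda_w(P\cup H)\le t$, then (1) gives $\lambda_w((P\cup H)\cap H')\le j$, contrary to (5). So by Lemma 3.2 we may replace $P$ by $P-H$ and assume that $P\cap H=\emptyset$.

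Now (1) and (5) give
$$\lambda_w(P\cap H')\le i+j+1-\lambda(P\cup H')\le i,$$
$$\lambda(P-H')\le i+j+1-\lambda_w(H'-P-w)\le i.$$
By (O2), $P\cap H'$ is the required obstruction. ∎

*Proof of Proposition 3.1.* Call $K\subseteq E$ a *trap* if $K$ meets $S$ and every element of $K\cap S$ has an obstruction contained in $K$. The set $E$ is a trap. Let $K$ be a minimal trap.

Let $j$ be maximum such that $K$ contains a $j$-obstruction for an element of $K\cap S$. Choose such an obstruction $A$ of minimum size, say for $v\in K\cap S$. Every proper subset $X$ of $A$ with $\lambda_v(X)\le j$ is then $s_j$-light in $M\circ v$. Also $|A|>s_j\ge z(A)$, so $A$ meets $S$.

**Claim 1.** *Suppose that $A$ is partitioned into $X,\{u\},Y$ with $\lambda_{uv}(X)\le j-1$. Then $\lambda_v(Y)\ge j+1$, and $Y$ meets $S$.*

Both $X$ and $X\cup u$ have order at most $j$ in $M\circ v$. So $X$ is $s_j$-light there, and so is $X\cup u$ by (L2). By (L1), $Y$ is not. Hence $\lambda_v(Y)>j$ and $|Y|>s_j\ge z(Y)$. This proves Claim 1.

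**Claim 2.** *If $u\in A\cap S$ and $P\subseteq K-v$ is an $i$-obstruction for $u$, then so is $A\cap P$.*

We have $i\le j$. Put $Y=A\cap P$. By (O1), $\lambda(A\cup P)\ge j+1$, so $\lambda_v(A\cup P)\ge j$. By (4),
$$\lambda_u(Y)+\lambda_v(A\cup P)\le i+j,\tag{6}$$
so $\lambda_u(Y)\le i$.

Suppose that $Y$ is not an $i$-obstruction for $u$. Then $\lambda(P-A)\ge i+1$ by (O2), and so $\lambda_{uv}(A-P-u)\le j-1$ by (4). Claim 1 gives $\lambda(Y)\ge\lambda_v(Y)\ge j+1$, whence $\lambda_u(Y)\ge j$. Therefore $i=j$, and (6) gives $\lambda_v(A\cup P)=j$.

Take a maximal chain
$$A=H_0\subset H_1\subset\dots\subset H_n=A\cup P$$
of sets of order at most $j+1$. By (Z), all of them are $j$-tight. By (1), for every $t$,
$$\lambda_u(P\cap H_t)\le j+(j+1)-\lambda(A\cup P)\le j.$$
In $M\circ u$, the set $P\cap H_0=Y$ is $s_j$-light and $P\cap H_n=P$ is not. Choose $t$ so that $P\cap H_{t-1}$ is $s_j$-light and $P\cap H_t$ is not.

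Put $K'=H_t-H_{t-1}$, a subset of $P$. By (L1) and (L2), $|K'|\ge2$ and $|K'|>s_j\ge z(K')$. So $K'$ meets $S$, and it is a trap by Lemma 3.3. But $K'\subseteq K-v$, contradicting the minimality of $K$. This proves Claim 2.

Call a pair $(u,F)$ *crossing* if:

- $u\in A\cap S$, $v\in F\subseteq E-u$, and $z(F)\le s_d$; and
- for some $i\le j$, we have $\lambda_u(F)\le i$ and $F$ contains an $i$-obstruction for some element.

Suppose that there is no crossing pair. Then every obstruction in $K$ for an element of $A\cap S$ avoids $v$. By Claim 2, $A$ is a trap contained in $K-v$, a contradiction.

So choose a crossing pair $(u,F)$ with $|F\cap A|$ maximum, and let $i$ be as in the definition. By (3) and (O1),
$$\lambda_{uv}(A\cap F)\le i+j-\lambda(A\cup F)\le j-1.$$
By Claim 1, the set $Y=A-F-u$ meets $S$. Note that $H=F\cup u$ is $i$-tight.

Let $w\in Y\cap S$, and let $P\subseteq K$ be a $t$-obstruction for $w$, so that $t\le j$. If $\lambda_w(P\cup H)\le\max(i,t)$, then $(w,P\cup H)$ is crossing, by (Z). Since $P\cup H$ contains $(F\cap A)\cup u$, this contradicts the choice of $(u,F)$.

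So by Lemma 3.2, $P-H$ is an obstruction for $w$. It lies in $K-v$. By Claim 2, its intersection with $A$ is an obstruction for $w$, and this intersection lies in $Y$. Thus $Y$ is a trap contained in $K-v$, a contradiction. This proves Proposition 3.1 and Theorem 1. ∎

## 4. The chain theorem

The difficulty is that shrinking one set of low order may enlarge the small sides of unboundedly many other partitions. The following notion controls this.

A proper minor $M'$ of $M$, with ground set $E'$ and connectivity function $\lambda'$, is an *$h$-reduction inside $A$* if $E-E'\subseteq A$ and every $Q\subseteq E'$ satisfies one of the following.

**(R1)** There is a set $Q^+$ with $Q\subseteq Q^+\subseteq Q\cup A$ and $\lambda(Q^+)\le\lambda'(Q)$.

**(R2)** There is a set $Q^-$, obtained from $Q$ by discarding at most $h$ elements of $A$, with $\lambda(Q^-)<\lambda'(Q)$.

The property persists when $h$ or $A$ is enlarged. The next three lemmas hold for all matroids, with $t\ge0$ and $h\ge1$.

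**Lemma 4.1.** *There is an integer $L=L(t,h)$ with the following property. Let $Y_0\subsetneq\dots\subsetneq Y_L$ be sets of order $t$ with $|Y_0|>2h$. Suppose that every subset of $Y_L$ with more than $h$ elements has order at least $t$. Then $M$ has a $2h$-reduction inside $Y_L$.*

*Proof.* For $a<b$ we have $\lambda(Y_b-Y_a)\le2t$. By Ramsey's theorem, for large $L$ we can pass to a subsequence $Y_0,\dots,Y_n$, with $n=4h+3$, in which all these differences have the same order $\mu$. Put
$$\Sigma_i=Y_i-Y_{i-1},\qquad c=2h+2,\qquad I=Y_{c-1},\qquad W=Y_n-\Sigma_c.$$

Tutte's Linking Theorem gives a minor $M'$ on $E-\Sigma_c$ with $\lambda'(I)=t$. By Lemma 2.1, $\lambda'=\lambda$ on subsets of $I$ and on subsets of $E-Y_c$. Taking complements, $\lambda'(X)=\lambda(X\cup\Sigma_c)$ whenever $I\subseteq X\subseteq E'$. In particular $\lambda'(W)=t$.

(i) *If $X\subseteq E'$ avoids $\Sigma_{c-1}$ or avoids $\Sigma_{c+1}$, then $\lambda'(X)=\lambda(X)$.*

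Let $\Sigma$ be the avoided set, and put $U=E'-\Sigma$. Then $\lambda(U)=\lambda(\Sigma\cup\Sigma_c)=\mu$ and $\lambda'(U)=\lambda'(\Sigma)=\mu$. Apply Lemma 2.1.

(ii) *If $X\subseteq W$ and $|X|>2h$, then $\lambda'(X)\ge t$.*

If $|X\cap I|>h$, then $\lambda'(X)\ge\lambda'(X\cap I)+\lambda'(X\cup I)-t\ge t$. Otherwise both $X-I$ and $I-X$ have more than $h$ elements, and $\lambda'(X)\ge\lambda'(X-I)+\lambda'(I-X)-t\ge t$.

Now let $Q\subseteq E'$. If $|Q\cap W|>2h$, then (ii) and submodularity give
$$\lambda(Q\cup Y_n)=\lambda'(Q\cup W)\le\lambda'(Q),$$
so (R1) holds.

Otherwise $Q$ avoids some $\Sigma_a$ with $a<c$ and some $\Sigma_b$ with $b>c$. Put $J_1=Y_{c-1}-Y_{a-1}$, $J_2=Y_b-Y_c$, and $X_i=J_i-Q$. Then
$$\lambda(X_1)+\lambda(Y_a)\ge\lambda(\Sigma_a)+\lambda(X_1\cup Y_a)\ge\mu+t,$$
$$\lambda(X_2)+\lambda(Y_{b-1})\ge\lambda(\Sigma_b)+\lambda(Y_{b-1}-X_2)\ge\mu+t.$$
So $\lambda'(J_i-Q)\ge\mu=\lambda'(J_i)$ for $i=1,2$. By (i) and posimodularity in $M'$,
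$$\lambda(Q-J_i)=\lambda'(Q-J_i)\le\lambda'(Q).$$
Put $Q^-=Q-J_1-J_2$. Submodularity in $M$ now gives
$$\lambda(Q)+\lambda(Q^-)\le2\lambda'(Q).$$
Hence either (R1) holds with $Q^+=Q$, or (R2) holds with at most $2h$ elements discarded. ∎

**Lemma 4.2.** *Put $g(t,h)=(L(t+1,h)+2)h+1$. Suppose that $\lambda(A)=t$, that $|A|>g(t,h)$, and that every proper subset of $A$ with more than $h$ elements has order at least $t+1$. Then $M$ has a $2h$-reduction inside $A$.*

*Proof.* For $e\in A$, the set $A-e$ has order $t+1$. Starting from it, repeatedly discard between 1 and $h$ elements so that the order stays $t+1$. If $L(t+1,h)$ steps can be made, Lemma 4.1 applies. Otherwise we reach a set $Y\subsetneq A$ with $|Y|>2h$ and $\lambda(Y)=t+1$ such that
$$\lambda(Y-X)\ge t+2\quad\text{for all }X\subseteq Y\text{ with }1\le|X|\le h.$$

Tutte's Linking Theorem gives a minor $M'$ on $E-(A-Y)$ with $\lambda'(Y)=t$. By Lemma 2.1, $\lambda'=\lambda$ on subsets of $E-A$, and $\lambda'\ge\lambda-1$ on subsets of $Y$. Let $Q\subseteq E'$.

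- If $Q\cap Y=\emptyset$, then (R1) holds with $Q^+=Q$.
- If $|Q\cap Y|>h$, then $\lambda'(Q\cap Y)\ge t$. So $\lambda(Q\cup A)=\lambda'(Q\cup Y)\le\lambda'(Q)$, and (R1) holds.
- Otherwise $\lambda'(Y-Q)\ge t+1$. By posimodularity, $\lambda(Q-Y)=\lambda'(Q-Y)<\lambda'(Q)$, and (R2) holds. ∎

**Lemma 4.3.** *For each $t$ there is an integer $h_t\ge1$ such that, whenever $\lambda(A)\le t$ and $|A|>h_t$, the matroid $M$ has an $h_t$-reduction inside $A$.*

*Proof.* We use induction on $t$, starting vacuously with $h_{-1}=1$. Put $h=h_{t-1}$ and $L=L(t,h)$. Define $m_0=2h$, $m_{i+1}=g(t,m_i)$, and $h_t=2m_{L+1}$.

By induction, we may assume that every subset of $A$ with more than $h$ elements has order at least $t$. Put $Y_{L+1}=A$. For $i=L,\dots,0$, choose $Y_i\subseteq Y_{i+1}$ minimal subject to $\lambda(Y_i)=t$ and $|Y_i|>m_i$.

If $|Y_i|>m_{i+1}$ for some $i\le L$, then Lemma 4.2 applies to $Y_i$ with parameter $m_i$. Otherwise $Y_0\subsetneq\dots\subsetneq Y_L$, and Lemma 4.1 applies. ∎

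*Proof of Theorem 2.* Put $h=h_{d+1}$ and $m=2h+2$.

**Case 1: some set $A$ has $\lambda(A)\le d+1$ and $h<|A|\le s_d$.**

Let $M'$ be an $h$-reduction inside $A$. Suppose that $Q\subseteq E'$, $|Q|\le|E'|/2$ and $\lambda'(Q)=i\le d$. The complement of $Q\cup A$ in $E$ has more than $s_d$ elements. So (R1) implies $|Q|\le|Q^+|\le s_i$, while (R2) implies $i\ge1$ and $|Q^-|\le s_{i-1}$. Therefore:

- $M'$ is connected;
- every partition of order 1 has a side that is a singleton or a subset of $A$;
- every partition of order $i$, where $2\le i\le d$, has a side of size at most $s_i$.

Among the proper minors of $M$ that contain $E-A$ and have these three properties, let $M'$ now be a smallest one. Suppose that it is not 3-connected. Then it has a set $Q\subseteq A$ of order 1 with $|Q|\ge2$.

Choose $q\in Q$. By Tutte's Linking Theorem we can remove $Q-q$ so that $\{q\}$ has order 1. By Lemma 2.1, every partition of the new minor becomes a partition of $M'$ of the same order when $q$ is replaced by $Q$. So the new minor has all three properties, a contradiction. Hence $M'$ is 3-connected, and therefore $s$-connected. At most $|A|\le s_d$ elements were removed.

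**Case 2: there is no such set.**

Now every partition of order at most $d$ has a side of size at most $h$. Every line has at most $h$ elements, since its subsets have order at most 2.

Let $A$ be a smallest set with $|A|>h$ and $\lambda(A)\le d+1$. Such a set exists because $E$ is a candidate. Then $|A|>s_d\ge2h+3$, and every proper subset of $A$ with more than $h$ elements has order at least $d+2$.

We claim that, *for every $e\in A$, each partition $(P,Q)$ of order at most $d$ in $M\backslash e$ or in $M/e$ has a side of size at most $2h$.*

Suppose that $|P|,|Q|>2h$. Both sets have order at most $d+1$ in $M$, so $|A|\le|E|/2$. We may assume that $|Q\cap A|>h$, so that $\lambda_e(Q\cap A)\ge d+1$. By (1),
$$\lambda(P-A)=\lambda(Q\cup A)\le d,$$
and hence $|P-A|\le h$. Then $|P\cap A|>h$, and symmetrically $|Q-A|\le h$. So $|E-A|\le2h<|A|$, a contradiction. This proves the claim.

The claim also holds for $\mathrm{si}(M/e)$, because restoring parallel elements to the side of their representative does not change the order of a partition. Since $2h\le s_2$, it suffices to find a 3-connected minor of one of these forms that has lost at most $2h$ elements.

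Take $e\in A$. By Bixby's Lemma and duality, we may assume that $\mathrm{si}(M/e)$ is 3-connected. If $e$ is in no triangle, we are done. Otherwise, since $\lambda(A-e)>\lambda(A)$, we have $e\notin\mathrm{cl}(E-A)$. So a triangle through $e$ contains another element $f\in A$.

If $M\backslash e$ or $M\backslash f$ is 3-connected, we are done. If not, then $e$ is in a triad by the Triangle Lemma. Every triangle through $e$ contains a second element of this triad, so all these triangles lie in two lines. Thus $\mathrm{si}(M/e)$ has lost at most $2h$ elements. ∎

## 5. No splitter theorem by size

We use the standard device of relaxing a circuit-hyperplane to force how each element is removed.

Let $G$ be a bipartite graph with classes $U$ and $V$. Form $G^+$ by adding a vertex $a$ adjacent to all of $V$ and a vertex $b$ adjacent to all of $U$. Let $B(G)$ be the binary matroid whose fundamental graph, with respect to the basis $U\cup a$, is $G^+$. The order of a set $X$ in $B(G)$ is its *cut-rank* in $G^+$, that is, the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $X$ and its complement [16].

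The set $H=U\cup b$ is a circuit-hyperplane of $B(G)$. Let $M(G)$ be its relaxation. This raises the rank of $H$ by one and changes no other rank. The rank formula for minors gives two facts.

**(F1)** Contracting $x\in U$, or deleting $x\in V$, turns $M(G)$ into $M(G-x)$.

**(F2)** $M(G)/C\backslash D=B(G)/C\backslash D$ unless $C\subseteq H$ and $D\cap H=\emptyset$.

Fix $k\ge5$ and put $K=k+1$. There are $K$-connected bipartite graphs of arbitrarily large girth. To obtain one, start with a graph of large girth and large average degree (Erdős), pass to a bipartite subgraph with at least half the edges, and apply Mader's theorem that average degree at least $4K$ forces a $K$-connected subgraph.

**Lemma 5.1.** *If $G$ is $K$-connected with girth greater than $2K$, then $M(G)$ is $k$-connected and non-binary.*

*Proof.* Let $(X,Y)$ be a partition of $V(G)$, and put $p=\min(|X|,|Y|,K)$. By König's theorem and $K$-connectivity, there is a matching of size $p$ between $X$ and $Y$. Its ends induce a forest, in which a perfect matching is unique. So the corresponding $p\times p$ submatrix is nonsingular, and $X$ has cut-rank at least $p$ in $G$.

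It follows that a partition of $V(G^+)$ with cut-rank $j\le k-2$ has a side $X$ for which $X_0=X\cap V(G)$ has at most $k-2$ vertices.

Every vertex $x$ of $G$ has a neighbour in $V(G)-X_0$ that is adjacent to no vertex of $X_0-x$. Indeed, by the girth condition, each vertex of $X_0-x$ rules out at most one neighbour of $x$. Choose such a neighbour for each $x\in X_0$. If $a\in X$, also choose one for a vertex of $U-X_0$. If $b\in X$, also choose one for a vertex of $V-X_0$.

With rows $X$, the chosen columns form a nonsingular triangular matrix. Hence $|X|\le j$. So $B(G)$ is $k$-connected, and therefore so is $M(G)$.

For distinct $e,f\notin H$, both $H\cup e$ and $H\cup f$ are circuits of $M(G)$. Their symmetric difference $\{e,f\}$ is independent, so $M(G)$ is not binary. ∎

*Proof of Theorem 3.* Let $G_0$ be any graph as in Lemma 5.1, and put $N=M(G_0)$. Given $q$ and $c$, put
$$n=|V(G_0)|+(K+3)(q+1)+2.$$
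Let $G_1$ be a $K$-connected bipartite graph of girth greater than $2K(n+c)$. On a shortest cycle of $G_1$, choose a set $T$ of $K$ vertices in one class, pairwise at distance at least $2(n+c)$. Form $G$ by joining $T$ by a matching to $K$ vertices in one class of $G_0$.

Then $G$ is bipartite and $K$-connected, and has girth greater than $2K$. So $M=M(G)$ is $k$-connected. It has $N$ as a minor by (F1).

Let $M'$ be a minor of $M$ with an $N$-minor and with $n\le|E(M')|\le n+c$. Put $W=E(M')-\{a,b\}$. Since $M'$ is not binary, (F1) and (F2) show that $M'$ is a minor of $M(G[W])$.

The vertices of $W$ in $G_1$ induce a forest. Each of its components contains at most one vertex of $T$. Root each component, at its vertex of $T$ if it has one. We find a set $X\subseteq W$, with $q<|X|\le2q+1$, whose cut-rank in $G[W]$ is at most 1.

- Suppose that some component has more than $q+1$ vertices. Take a lowest vertex $y$ with more than $q$ proper descendants. Each subtree rooted at a child of $y$ has at most $q+1$ vertices. Let $X$ be a union of such subtrees of the required size. Its only outside neighbour is $y$.
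- Otherwise, the components avoiding $T$ cover at least $3(q+1)$ vertices. Let $X$ be a union of such components of the required size.

Adding $a$ and $b$ raises the cut-rank of $X$ by at most two. Neither $X$ nor its complement is the relaxed set of $M(G[W])$. Hence $\lambda_{M'}(X)\le3$, and both $X$ and $E(M')-X$ have more than $q$ elements. ∎

## 6. Cocircuits and vertically connected minors

Let $M$ be $s$-entangled with $s_j\ge j+1$. Fix $C$ as in Section 2. Removing a loop or coloop keeps $M$ $s$-entangled, by (L3), so consider a set $S$ containing neither.

For $v\in S$ and $j\le d$, a *$j$-split at $v$* is a partition $(A,B)$ of $E-v$ such that $\lambda_v(A)\le j$ and neither side is $s_j$-light **in $M$**. By (L3), if there is no split at $v$, then $M\circ v$ is $s$-entangled.

Both sides of a $j$-split have order at most $j+1\le s_j$ in $M$. So by (L1), no superset of a side is $s_j$-light. Since $M$ is $s$-entangled, both sides have order exactly $j+1$.

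The next argument combines the minimal-partition method of [9] with a four-corner count of the kind used in [4].

**Lemma 6.1.** *Let $A$ be minimal among the sides of splits at elements of $S$. Then there is no split at any element of $A\cap S$.*

*Proof.* Let $(A,B)$ be a $j$-split at $v$. Suppose that $(P,Q)$ is an $i$-split at $u\in A\cap S$, with $v\in P$. Put
$$\alpha=\lambda_{uv}(A\cap P),\quad \beta=\lambda_u(A\cap Q),\quad \gamma=\lambda_v(B\cap P),\quad \delta=\lambda(B\cap Q).$$
By (3), $\alpha+\delta\le i+j$ and $\beta+\gamma\le i+j$.

Each of the four corners is disjoint from one side of each split. So for $t\in\{i,j\}$, the following hold in $M$.

- If $\alpha<t$, then $A\cap P$ is $s_t$-light, by the minimality of $A$. By (L2), so are $(A\cap P)\cup u$ and $(A\cap P)\cup v$.
- If $\beta\le t$, then $A\cap Q$ is $s_t$-light, by the minimality of $A$.
- If $\gamma<t$, then $B\cap P$ is $s_t$-light, since $M$ is $s$-entangled.
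- If $\delta\le t$, then $B\cap Q$ is $s_t$-light, for the same reason.

Applying (L1) to $A$, $B$, $P$ and $Q$ in turn gives
$$(\alpha\ge j\text{ or }\beta>j),\quad(\gamma\ge j\text{ or }\delta>j),\quad(\alpha\ge i\text{ or }\gamma\ge i),\quad(\beta>i\text{ or }\delta>i).$$

If $\alpha\ge j$, we obtain successively $\delta\le i$, $\beta>i$, $\gamma<j$, $\delta>j$, $\alpha<i$ and $\gamma\ge i$. Thus $j\le\alpha<i\le\gamma<j$.

If $\alpha<j$, we obtain successively $\beta>j$, $\gamma<i$, $\alpha\ge i$, $\delta\le j$ and $\gamma\ge j$. Thus $i\le\alpha<j\le\gamma<i$.

Both are impossible. ∎

*Proof of Theorem 4.* (a) Let $S=C$ be the given cocircuit. We may assume that it is not a coloop. If $A$ is a side of a split at $v\in S$, then $\lambda_{M/v}(A)<\lambda(A)$, so $v\in\mathrm{cl}(A)$. A circuit cannot meet a cocircuit in just one element, so $A$ meets $S$. By Lemma 6.1, some element of $S$ has no split.

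(b) Let $N=M/C\backslash D$ and $S=C\cup D\neq\emptyset$. By induction it suffices to remove one element, and we may assume that $S$ contains no loop or coloop. If there is no split at any element of $S$, we are done.

Otherwise, take a split $(A,B)$. It restricts to a partition of $N$ of order at most $d$. By vertical $k$-connectivity, one side of that partition spans $N$. So we may assume that $A\cap E(N)$ is coindependent in $N$, and hence in $M$.

Let $A'\subseteq A$ be a minimal side of a split, say of a $j$-split. If $A'\subseteq E(N)$, then $r(A')=\lambda(A')=j+1\le s_j$. Then $A'$ is $s_j$-light by (L2), a contradiction. So $A'$ meets $S$, and Lemma 6.1 gives an element of $S$ with no split. ∎
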